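# Age-Optimal Information Updates in Wireless Line Networks with Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multihop wireless network, nearby links cannot transmit together, so fresh and stale updates compete for the channel. We study the minimum age-of-information of one flow on a line of $N$ links. Each transmission succeeds with probability $p\in(0,1)$, and links within $K\ge1$ hops of each other interfere. We prove that the minimum time-average age over all causal sampling and scheduling policies is
$$\frac Np+\frac{3\sqrt3}{4\pi}\,\frac Kp\,\ln N+O(1),$$
where the bound on the last term depends only on $p$ and $K$. A simple local policy attains this value: sample periodically, and drop a packet once a fresher one comes within interference range. The policy does not depend on $N$, and it is within an additive constant of the optimum at all nodes simultaneously. The matching lower bound holds even for centralized policies that know the entire channel history.

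## I. Introduction

Many monitoring systems deliver measurements through a chain of wireless relays, for example along a pipeline, a tunnel, or a highway. Their users need a recent measurement more than they need every measurement.

This requirement is quantified by the *age-of-information* [1]. If the freshest packet held by a node at time $t$ was generated at time $U(t)$, then the age at that node is $\Delta(t)=t-U(t)$.

For single-hop wireless networks with unreliable links, scheduling policies with provable age guarantees were developed in [2], [3]. Multihop networks without interference were treated by Bedewy, Sun, and Shroff [4], [5]. They showed by coupling that, for exponential transmission times, running the preemptive Last Generated First Served (LGFS) policy on each link minimizes the ages at all nodes. Yates [6] computed the resulting average age on a line.

Less is known when a multihop network has interference. All-to-all status updates were studied in [7]. In [8], [9], the age was minimized within the class of stationary randomized policies. Tripathi, Talak, and Modiano [9] observed that this class can be far from optimal. They identified low-complexity, near-optimal multihop scheduling as an open problem, and proposed the age-difference and age-debt heuristics. Recent work on line networks addresses deadlines under interference [10] and version-aware updates over unreliable links [11]. To our knowledge, the optimum over all causal policies has not been determined even for one flow on a long line of interfering, unreliable links.

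In this paper, we solve this problem for identical links, up to an additive constant that is independent of the length of the line. The difficulty is that erasures make the distances between packets fluctuate. Packets that leave the source close together soon interfere, while packets that leave far apart refresh the destination too rarely. Our main contributions are as follows:

- We propose a *network-wide LGFS* policy, in which a packet preempts older packets on all interfering links. Its average age at node $n$ is at most $n/p+\frac{3\sqrt3}{4\pi}\frac Kp\ln n+O(1)$ (Theorem 1). Thus priority goes to the upstream link. This reverses the order that minimizes delay in a tandem of reliable links [12].
- We prove that no causal policy improves on this value by more than a constant, at any node (Theorem 2). For comparison, the age of the best stationary randomized policy is at least $(K+1)n/p-O(1)$.

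The constant $3\sqrt3/(4\pi)$ comes from the classical correspondence between three random walkers on a line and diffusion in a wedge of angle $\pi/3$ [13], [14]. Here the walkers are steered by a scheduler, and all the estimates we need are proved directly.

## II. Model and Formulation

### A. Notations and Definitions

We write $a^+=\max\{a,0\}$ and
$$\kappa=\frac{3\sqrt3}{2\pi}\approx0.827 .$$
The letter $C$ denotes a finite positive constant that depends only on $p$ and $K$. Its value may change from line to line.

### B. Network Model

The network has nodes $0,1,\dots,N$, and link $n$ goes from node $n-1$ to node $n$. Node $0$ is the source. Time is divided into slots $t=0,1,\dots$. At the start of slot $t$, the source may generate a packet with generation time $t$.

Each active link sends one packet held by its origin node. Distinct links $n$ and $n'$ may be active in the same slot only if $|n-n'|>K$, where $K\geq 1$ is an integer. The case $K=1$ is half-duplex relaying.

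The channel outcomes $\xi_n(t)$ are Bernoulli$(p)$, independent across links and slots, with $0<p<1$. A packet sent on link $n$ in slot $t$ is available at node $n$ at time $t+1$ if $\xi_n(t)=1$. Otherwise the transmission is erased.

### C. Scheduling Policy

A policy $\pi$ decides when to generate packets, which links to activate, and which packets to send. Buffers are unrestricted.

A policy is **causal** if there is a filtration $(\mathcal F_t)$ such that the decisions of slot $t$ and all earlier channel outcomes are $\mathcal F_t$-measurable, while the outcomes of slot $t$ are independent of $\mathcal F_t$. Let $\Pi$ be the set of causal policies. It includes randomized and centralized policies.

### D. Performance Metric

For $n\ge1$, let $U_n(t)$ be the largest generation time among the packets received by node $n$ by time $t$, with $U_n(t)=-1$ if there are none. The age at node $n$ is
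$$\Delta_n(t)=t-U_n(t)=\#\{u\in\{0,\dots,t\}:U_n(t)<u\}.\tag{1}$$
Let $\underline A_n(\pi)$ and $\overline A_n(\pi)$ be the lower and upper limits, as $T\to\infty$, of the time-average age
$$\frac1T\sum_{t=0}^{T-1}\mathbb E[\Delta_n(t)].$$

## III. Age-Optimality Results

We first describe the proposed policy and bound its age. We then give a matching lower bound over $\Pi$.

### A. The Network-Wide LGFS Policy

Call a packet *live* if it is still being forwarded. Its *position* is the furthest node it has reached. To *drop* a packet is to stop forwarding it; nodes that have received it keep its content. The policy, denoted by $P$, is given in Algorithm 1.

---

**Algorithm 1: The network-wide LGFS policy.**

Set $L=\lceil 4K/p\rceil$. In each slot $t$:

1. Drop every live packet that has another live packet exactly $K$ nodes upstream.
2. If $t$ is a multiple of $L$, drop any live packet at nodes $0,\dots,K$, and generate a new live packet at node $0$.
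3. Send every live packet over its next link. A packet that reaches node $N$ is no longer live.

---

After Step 2, consecutive live packets are at least $K+1$ nodes apart, so Step 3 is feasible. Indeed, Step 3 shortens a gap by at most one, and the next Step 1 removes every gap of length $K$. A packet that causes a drop in Step 1 has just advanced, so it is not itself dropped in that step.

The policy needs only link-level acknowledgments and a drop signal that travels $K$ hops.

**Theorem 1.** *For all $N$ and $1\le n\le N$,*
$$\overline A_n(P)\le\frac np+\frac{\kappa K}{2p}\ln n+C .$$

*Proof.* See Appendix B. ∎

### B. A Lower Bound for All Causal Policies

A scheduler could sample at other times, hold packets back to preserve their spacing, or let an older packet win a conflict. The next theorem shows that all such choices together gain at most a constant.

**Theorem 2.** *For all $N$, $1\le n\le N$, and $\pi\in\Pi$,*
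$$\underline A_n(\pi)\ge\frac np+\frac{\kappa K}{2p}\ln n-C .$$

*Proof.* See Appendix C. ∎

Together, the two theorems give
$$\inf_{\pi\in\Pi}\overline A_N(\pi)=\frac Np+\frac{3\sqrt3}{4\pi}\frac Kp\ln N+O(1).$$
They also give $\overline A_n(P)\le\underline A_n(\pi)+C$ for every node $n$ and every $\pi\in\Pi$, even if $\pi$ is designed for that node alone.

The logarithmic term has the following informal explanation. Consider a packet followed by two others at distances $x<y$, where $x$ is large and $y/x$ is close to one. The first follower catches the packet before being caught itself with probability about $\kappa\ln(y/x)$. Only followers within a distance of order $\sqrt n$ are likely to catch up within $n$ hops. Summing over distances gives $\frac\kappa2\ln n$ encounters, and each encounter costs $K$ hops, or $K/p$ slots.

## IV. Comparison with Known Policies

A stationary randomized policy activates link $n$ with probability $a_n$, independently across slots. Its average age at node $N$ is $\sum_n1/(pa_n)$ [9, Theorem 1]. Any $K+1$ consecutive links interfere pairwise, so their activation probabilities sum to at most one. By the Cauchy–Schwarz inequality, this age is at least
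$$\frac{(K+1)^2}{p}\left\lfloor\frac N{K+1}\right\rfloor .$$
Policy $P$ therefore improves on the best such policy by an asymptotic factor of at least $K+1$.

Without interference, all links can always be active, and the average age is $N/p$. With interference but no erasures, sending one packet every $K+1$ slots gives average age $N+K/2$. The logarithmic term thus appears only when interference and erasures are both present. In particular, the constant in Theorem 2 cannot be uniform as $p\to1$. We have not optimized the constants $C$.

## V. Conclusion

We determined the minimum time-average age of a wireless line network with identical unreliable links, up to an additive constant. Interference adds a logarithmic term with an explicit coefficient, and one local policy attains the resulting value at every node. Unequal links, multiple flows, and schedulers that observe the current channel state are not covered by these results.

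## Appendix A: Two Functions on a Wedge

For $x,y\ge0$, not both zero, let $R=x^2-xy+y^2$ and define
$$\theta(x,y)=\frac3\pi\arctan\frac{\sqrt3\,(y-x)}{x+y},\qquad \chi(x,y)=\frac{y-x}{R^{3/4}} .$$
For independent Bernoulli$(p)$ variables $\xi_0,\xi_1,\xi_2$, define
$$\mathcal Ph(x,y)=\mathbb E\,h(x+\xi_0-\xi_1,\;y+\xi_0-\xi_2).$$
This operator describes how the distances from a packet to two followers change in one slot when all three are transmitted.

**Lemma 1.** *Let $0<x\le y\le z$.*

*(a) For $h\in\{\theta,\chi\}$, we have $h(x,x)=0$ and $0\le h(x,z)\le h(x,y)+h(y,z)$.*

*(b) With $r=\ln(y/x)$,*
$$1-\frac{2x}y\le\theta(x,y)\le1,\qquad \kappa r-Cr^3\le\theta(x,y)\le\kappa r,\qquad \frac{y-x}{y^{3/2}}\le\chi(x,y)\le\frac{y-x}{x^{3/2}} .$$

*(c) For $a\ge0$,*
$$\theta(x,y)-\theta(x+a,y+a)\le\kappa a\,(x^{-1}-y^{-1}),$$
$$\chi(x,y)-\chi(x+a,y+a)\le a\,(x^{-3/2}-y^{-3/2}).$$

*(d) For $0<x'\le y'$, we have $|\theta(x',y')-\theta(x,y)|\le C(|x'-x|+|y'-y|)/y$.*

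*(e) If $x\ge2$, then at the point $(x,y)$,*
$$|\mathcal P\theta-\theta|\le C\,\frac{y-x}{y^4},\qquad \mathcal P\chi-\chi\le(y-x)\left(\frac C{y^{9/2}}-\frac{9p(1-p)}{16\,y^{7/2}}\right).$$

*Proof.* For $0\le x\le y$ with $y>0$, we have
$$\max\Big\{xy,\ \tfrac14(x+y)^2,\ \tfrac34y^2\Big\}\le R\le y^2,\qquad \partial_x\theta=-\frac{\kappa y}R,\qquad\partial_y\theta=\frac{\kappa x}R.\tag{2}$$

(a) Only the last inequality needs proof. Differentiation gives
$$\partial_x\partial_y\theta=\frac{\kappa(y^2-x^2)}{R^2},\qquad \partial_x\partial_y\chi=\frac{y-x}{R^{7/4}}\left(\frac38+\frac{63\,xy}{16R}\right).$$
Both are non-negative for $x\le y$. Integrating over $[x,y]\times[y,z]$ gives $h(y,z)-h(x,z)+h(x,y)\ge0$.

(b) We have $\theta(0,y)=1$ and $-2/y\le\partial_x\theta\le0$, which gives the first pair of bounds. By homogeneity, $\theta(x,y)=\theta(1,e^r)$. The derivative of this expression in $r$ is $\kappa/(2\cosh r-1)$, which lies between $\kappa-Cr^2$ and $\kappa$. This gives the second pair. The bounds on $\chi$ follow from $x^2\le R\le y^2$.

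(c) By (2),
$$-(\partial_x+\partial_y)\theta=\frac{\kappa(y-x)}R\le\kappa(x^{-1}-y^{-1}).$$
By (2) and the convexity of $s^{-5/2}$,
$$-(\partial_x+\partial_y)\chi=\frac{3(y-x)(x+y)}{4R^{7/4}}\le\frac32(y-x)\Big(\frac{x+y}2\Big)^{-5/2}\le x^{-3/2}-y^{-3/2}.$$
Both upper bounds decrease when $x$ and $y$ increase by the same amount. Integrating along this shift proves (c).

(d) If $|x'-x|+|y'-y|\ge y/2$, use $0\le\theta\le1$. Otherwise, (2) gives $|\nabla\theta|\le C/y$ on the segment joining the two points.

(e) Let $D=\partial_x^2+\partial_x\partial_y+\partial_y^2$. In the coordinates $(x+y,\sqrt3(y-x))$, the operator $D$ is three times the Laplacian. If $(\varrho,\phi)$ are the associated polar coordinates, then $\varrho^2=4R$, $\theta=3\phi/\pi$, and $\chi$ is a constant multiple of $\varrho^{-1/2}\sin\phi$. Hence
$$D\theta=0,\qquad D\chi=-\frac{9\chi}{16R}\le-\frac9{16}(y-x)y^{-7/2}.$$

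For $h\in\{\theta,\chi\}$, put $e=\mathcal Ph-h-p(1-p)Dh$. The step $(\xi_0-\xi_1,\xi_0-\xi_2)$ has mean zero, variances $2p(1-p)$, and covariance $p(1-p)$. So $e$ is the third-order remainder in Taylor's formula.

The function $h$ is smooth on $\{x+y>0\}$ and homogeneous of degree $-\delta$, where $\delta=0$ for $\theta$ and $\delta=1/2$ for $\chi$. Differentiating the integral form of the remainder gives $|\partial_xe|\le Cy^{-4-\delta}$ for $2\le x\le y$.

Swapping $x$ and $y$ changes the sign of $h$ and commutes with $\mathcal P$ and $D$. Therefore $e(y,y)=0$, and so $|e(x,y)|\le C(y-x)y^{-4-\delta}$. This proves (e). ∎

## Appendix B: Proof of Theorem 1

Under policy $P$, a packet is affected only by fresher packets, which are behind it. We may therefore extend the line to infinity without changing the ages at nodes $1,\dots,N$. For the same reason, the packets generated at times $jL,(j+1)L,\dots$ evolve as a time-shifted copy of the whole system.

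The state at time $t$ means the state after Step 2 of slot $t$. Call the oldest live packet the *leader*. Let $W(t)$ be its position, and let $J(t)$ be the number of times a leader has been dropped by time $t$. The theorem rests on the following estimate.

**Lemma 2.** *For all $t\ge1$, $\ \mathbb E[J(t)]\le\frac\kappa2\ln t+C$.*

Let $Y(t)$ be the number of successful transmissions of the current leader in slots $0,\dots,t-1$. It is Binomial$(t,p)$. Each drop of the leader passes the role to a later packet at most $K$ nodes behind. Hence
$$0\le Y(t)-W(t)\le KJ(t)\le Kt/L\le pt/4.\tag{3}$$
By the Chernoff bound,
$$\mathbb P[W(t)<pt/2]\le\mathbb P[Y(t)<3pt/4]\le e^{-pt/32}.\tag{4}$$

We prove Lemma 2 with a potential function. Let $z_0>\dots>z_m$ be the positions of the live packets, and put $z_{m+1}=0$. For constants $\rho$ and $\Lambda$, define
$$x_i=z_0-z_i+\rho,\qquad f=\theta+\Lambda\chi,\qquad \Psi=\sum_{i=1}^mf(x_i,x_{i+1})\ge0 .$$
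By Lemma 1(e), we can fix $\rho\ge K+1$, depending only on $p$ and $K$, such that for every $\Lambda\ge1$,
$$\mathcal Pf(x,y)\le f(x,y)\quad\text{whenever }\rho\le x\le y.\tag{5}$$
We also take $\rho$ large enough that $K(y-K)^{-3/2}\le(K+\frac12)y^{-3/2}$ for all $y\ge\rho$. We then set
$$\Lambda=2(4K+2\rho)\sqrt{2K+\rho+1}.$$
The next two lemmas describe how $\Psi$ changes.

**Lemma 3.** *Steps 1 and 2 never increase $\Psi$. If Step 1 drops the leader at a position larger than $2K$, then it decreases $\Psi$ by at least one.*

*Proof.* Removing a packet other than the leader either deletes the first term of $\Psi$ or merges two consecutive terms. By Lemma 1(a), this does not increase $\Psi$.

In Step 2, first add the new packet at node $0$, which adds a zero term. Then remove the dropped packet, if there is one. If it is the leader, only the new packet remains, and $\Psi=0$.

In Step 1, first remove the dropped packets other than the leader. Suppose that the leader is also dropped, so that $z_0-z_1=K$. If $z_0\le2K$, then $z_1\le K$ and $m=1$, so $\Psi$ becomes zero.

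If $z_0>2K$, then $z_1-z_2\ge K+1$, including in the case $m=1$. Thus $x_1=K+\rho$ and $y:=x_2\ge2K+\rho+1$. Removing the leader deletes the term $f(x_1,y)$ and reduces each of $x_2,\dots,x_{m+1}$ by $K$. Apply Lemma 1(b) to the deleted term and Lemma 1(c) to the others, whose bounds telescope. The change in $\Psi$ is at most
$$-1+\frac{2(K+\rho)}y-\Lambda\frac{y-K-\rho}{y^{3/2}}+\frac{\kappa K}{y-K}+\frac{\Lambda K}{(y-K)^{3/2}}
\le-1+\frac1y\left(4K+2\rho-\Lambda\,\frac{y-2K-\rho-\frac12}{\sqrt y}\right).$$
The expression in parentheses decreases in $y$ and vanishes at $y=2K+\rho+1$. The change is therefore at most $-1$. ∎

**Lemma 4.** *For all $t\ge0$,*
$$\mathbb E\big[J(t+1)+\Psi(t+1)-J(t)-\Psi(t)\,\big|\,\mathcal F_t\big]\le\frac{p\kappa}{W(t)+1}+\frac C{(W(t)+1)^{3/2}} .$$

*Proof.* Consider first the transmissions of slot $t$. For $1\le i<m$, the $i$-th term of $\Psi$ depends on three live packets, which use distinct links. By (5), its conditional expectation does not increase.

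If $m\geq1$, the last term is different because $z_{m+1}=0$ does not move. Let $x'\le y'$ be its arguments after the transmissions, and let $\xi'$ be an independent Bernoulli$(p)$ variable. By (5),
$$\mathbb E[f(x',y'-\xi')\mid\mathcal F_t]\le f(x_m,x_{m+1}).$$
Moreover, $f(x',y')-f(x',y'-1)\le f(y'-1,y')$. This follows from Lemma 1(a) if $x'\le y'-1$, and from antisymmetry if $x'=y'$. Since $y'-1\ge W(t)+1$, Lemma 1(b) shows that the expected increase of the last term is at most
$$\frac{p\kappa}{W(t)+1}+\frac{p\Lambda}{(W(t)+1)^{3/2}}.$$

Now consider Steps 1 and 2 of slot $t+1$. If $W(t)>2K$, then Step 1 does not increase $J+\Psi$, by Lemma 3. The leader is then beyond node $K$, so Step 2 does not drop it. If $W(t)\le2K$, the two steps increase $J+\Psi$ by at most two, which is covered by the term $C(W(t)+1)^{-3/2}$. ∎

*Proof of Lemma 2.* By (4), $\mathbb E[(W(s)+1)^{-a}]\le C(s+1)^{-a}$ for $a\in\{1,3/2\}$. Since $J(0)=\Psi(0)=0$, summing Lemma 4 gives the rough bound $\mathbb E[J(t)]\le C\ln(t+2)$. With (3), this yields
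$$\mathbb E|W(t)-pt|\le C\sqrt t\qquad(t\ge0).\tag{6}$$
For $s\ge1$, on the event $W(s)\ge ps/2$ we have
$$\frac1{W(s)+1}\le\frac1{ps}+\frac{2|W(s)-ps|}{(ps)^2}.$$
Hence (4) and (6) give $\mathbb E[1/(W(s)+1)]\le1/(ps)+Cs^{-3/2}$. Summing Lemma 4 again, we obtain
$$\mathbb E[J(t)]+\mathbb E[\Psi(t)]\le\kappa\ln t+C.\tag{7}$$

It remains to show that $\mathbb E[\Psi(t)]\ge\frac\kappa2\ln t-C$. We may assume $t\ge4L^2$. Put $r_k=L\lceil\sqrt t\rceil k^2$, and let $k^*\geq1$ be the largest index with $r_{k^*}\le t$. Then $r_1\le2L\sqrt t$ and $r_{k^*}\ge t/4$.

For $k\le k^*$, let $W_k$ be the position at time $t$ of the oldest live packet generated at or after time $r_k$. Put $y_k=W(t)-W_k+\rho$. The variable $W_k$ has the law of $W(t-r_k)$, so (6) gives $\mathbb E|y_k-pr_k|\le C\sqrt t$. By Lemma 1(b) and (d), for $k<k^*$,
$$\mathbb E[\theta(y_k,y_{k+1})]\ge\theta(pr_k,pr_{k+1})-\frac{C\sqrt t}{r_{k+1}}\ge\kappa\ln\frac{r_{k+1}}{r_k}-\frac C{k^2}.$$
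The sequence $(y_k)$ is non-decreasing and takes its values in $\{x_0,\dots,x_m\}$. Lemma 1(a) therefore gives
$$\sum_{k<k^*}\theta(y_k,y_{k+1})\le\theta(x_0,x_1)+\Psi(t)\le1+\Psi(t).$$
Thus $\mathbb E[\Psi(t)]\ge\kappa\ln(r_{k^*}/r_1)-C\ge\frac\kappa2\ln t-C$. Together with (7), this proves the lemma. ∎

*Proof of Theorem 1.* Let $\tau_n$ be the first time at which $W(t)\ge n$, and let $t^*=\lceil2n/p\rceil$. By (4), $\mathbb P[\tau_n>t]\le e^{-pt/32}$ for $t\ge t^*$. Since $J(t)\le t$, Lemma 2 gives
$$\mathbb E[J(\tau_n)]\le\mathbb E[J(t^*)]+\mathbb E[\tau_n\mathbf 1\{\tau_n>t^*\}]\le\frac\kappa2\ln n+C.$$
The process $W$ increases by at most one per slot, so $W(\tau_n)=n$. Optional stopping for the martingale $Y(t)-pt$, together with (3), gives
$$p\,\mathbb E[\tau_n]=\mathbb E[Y(\tau_n)]\le n+K\,\mathbb E[J(\tau_n)]\le n+\frac{\kappa K}2\ln n+C.$$

For each $u\ge0$, a packet is generated at some time in $\{u,\dots,u+L-1\}$. Apply the last bound to the copy of the system that starts with this packet. The expected number of times $t\ge u$ with $U_n(t)<u$ is then at most $L+\mathbb E[\tau_n]$. Summing (1) over $t$ gives $\overline A_n(P)\le L+\mathbb E[\tau_n]$, which proves the theorem. ∎

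## Appendix C: Proof of Theorem 2

The restriction of a causal policy to the first $n$ links is causal, so we may take $n=N$. Fix $\pi\in\Pi$.

We first remove the choice of which packet to send, using the coupling and forward induction of [4]. Define $V_0(t)=t$ and, for $n\ge1$, define $V_n(0)=-1$ and
$$V_n(t+1)=\begin{cases}V_{n-1}(t),&\text{if $\pi$ activates link $n$ in slot $t$ and }\xi_n(t)=1,\\ V_n(t),&\text{otherwise.}\end{cases}$$
This is the recursion obtained when every active link sends its freshest packet; see also [9, Lemma 1]. Induction on $t$ shows that $V_n(t)$ is non-increasing in $n$ and non-decreasing in $t$. It also shows that $U_n(t)\le V_n(t)$. Indeed, a packet delivered over link $n$ in slot $t$ has generation time at most $V_{n-1}(t)=V_n(t+1)$.

For an integer $u\ge0$, define *front $u$* by
$$X_u(t)=\max\{n:V_n(t)\ge u\}\quad(t\ge u),\qquad X_u(t)=0\quad(t<u).$$
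Fronts have the following properties:

- $X_u(u)=0$. In a slot $t\ge u$ with $X_u(t)<N$, the front advances by one exactly when link $X_u(t)+1$ is active and succeeds. Otherwise it stays in place.
- If $u\le v$, then $X_u\ge X_v$. If they are equal at some time $t\ge v$, they remain equal.

Front $u$ is *stalled* in slot $t\geq u$ if $X_u(t)<N$ and link $X_u(t)+1$ is inactive. For $0\le s\le N$, let $I_u(s)$ be the expected number of slots among $u,\dots,u+s-1$ in which it is stalled. In these slots $X_u<N$ always holds. Subtracting from $X_u$ the product of $p$ and the number of unstalled slots gives a martingale with increments bounded by one. Hence
$$\mathbb E|X_u(u+s)-ps|\le\sqrt s+I_u(s).\tag{8}$$
For an integer $T\ge N^2$, put
$$\bar I(s)=\frac1T\sum_{u=0}^{T-1}I_u(\min\{s,N\}).$$
The theorem rests on the following lower bound on stalling.

**Lemma 5.** *For every $\pi\in\Pi$ and $T\ge N^2$, $\ \bar I(N)\ge\frac{\kappa K}{2p}\ln N-C$.*

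We prove Lemma 5 by counting the occasions on which later fronts catch front $u$. Let
$$s_k=k^8,\qquad H_k=\min\{k^{18},N\}.$$
Call $k$ *admissible* if $k\ge2$ and $s_{k+1}\le\sqrt N$. In that case $H_k\ge2s_{k+1}$.

Given $u$ and an admissible $k$, put $v=u+s_k$ and $w=u+s_{k+1}$. Let $\sigma_{u,k}$ be the first time $t\ge w$ at which
$$X_u(t)=X_v(t)\quad\text{or}\quad X_v(t)-X_w(t)\le K.$$
Let $\mathcal E_{u,k}$ be the event that $\sigma_{u,k}\le u+H_k$ and that $X_v-X_w>K$ at time $\sigma_{u,k}$. On this event, front $v$ has caught front $u$ while front $w$ is still out of range. The next two lemmas show that these events are costly and that they cannot be avoided cheaply.

**Lemma 6.** *For all $u\ge0$ and $j\ge2$,*
$$I_u(N)-I_u(\min\{s_j,N\})\ge\frac Kp\Bigg(\sum_{k\ge j\text{ admissible}}\mathbb P[\mathcal E_{u,k}]-1\Bigg).$$

*Proof.* Let $G$ count the slots $t$ with $u+s_j\le t<u+N$ in which one of the links $X_u(t)+1-K,\dots,X_u(t)$ is active and succeeds. These links interfere with each other and with link $X_u(t)+1$. So at most one of them is active, and if one is active, front $u$ is stalled. By causality,
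$$\mathbb E[G]\le p\,\big(I_u(N)-I_u(\min\{s_j,N\})\big).$$

Suppose that $\mathcal E_{u,k'}$ and $\mathcal E_{u,k}$ both occur, where $j\le k'<k$. The distance $X_u-X_{u+s_k}$ exceeds $K$ at time $\sigma_{u,k'}$, and it is zero from time $\sigma_{u,k}$ onward. Hence $\sigma_{u,k'}<\sigma_{u,k}$.

For each $d=1,\dots,K$, this distance falls from $d$ to $d-1$ in some slot of $[\sigma_{u,k'},\sigma_{u,k})$. Each such slot is counted by $G$. Applying this to consecutive indices among the events that occur gives disjoint intervals, and so
$$G\ge K\Bigg(\sum_{k\ge j\text{ admissible}}\mathbf 1_{\mathcal E_{u,k}}-1\Bigg).$$
Taking expectations proves the lemma. ∎

**Lemma 7.** *Let $k$ be admissible, and put $I=I_u(H_k)+I_v(H_k)+I_w(H_k)$. Then*
$$\mathbb P[\mathcal E_{u,k}]\ge\kappa\ln\frac{s_{k+1}}{s_k}-C\left(\frac1{k^2}+\frac{s_{k+1}-s_k}{\sqrt N}+\frac I{k^7}\right).$$

*Proof.* Write $H=H_k$, $\sigma=\sigma_{u,k}$, and $\tau=\min\{\sigma,u+H\}$. Define
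$$b(t)=X_v(t)-X_w(t),\qquad x(t)=X_u(t)-X_v(t)+k^7,\qquad y(t)=x(t)+(b(t)-K)^+,$$
and let $\Theta(t)=\theta(x(t),y(t))$. We have $\Theta(\tau)\le1$. Also $\Theta(\tau)=0$ if $\sigma\le u+H$ and $\mathcal E_{u,k}$ fails. Therefore
$$\mathbb P[\mathcal E_{u,k}]\ge\mathbb E[\Theta(\tau)]-\mathbb P[\sigma>u+H].\tag{9}$$

*Step 1: The initial value.* We have $X_w(w)=0$. By (8), the expected distance from $(x(w),y(w))$ to $(ps_k+k^7,\,ps_{k+1}+k^7)$ is at most $C(k^4+I)$. Lemma 1(b)–(d) gives
$$\begin{aligned}\mathbb E[\Theta(w)]&\ge\theta(ps_k,ps_{k+1})-\frac{\kappa k^7}p\Big(\frac1{s_k}-\frac1{s_{k+1}}\Big)-\frac{C(k^4+I)}{k^7}\\&\ge\kappa\ln\frac{s_{k+1}}{s_k}-\frac C{k^2}-\frac{CI}{k^7}.\end{aligned}\tag{10}$$

*Step 2: The drift.* For $w\le t<\tau$, the three fronts wait at distinct links, $x(t)\ge k^7+1$, and $y(t)\ge x(t)+1$. If none of them is stalled, then
$$\mathbb E[\Theta(t+1)\mid\mathcal F_t]=\mathcal P\theta(x(t),y(t))\ge\Theta(t)-Ck^{-21}$$
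by Lemma 1(e).

If some are stalled, compare the next point $(x,y)$ with the point obtained by letting all three fronts advance according to the outcomes of their links. Both points lie in $\{k^7\le x\le y\}$, and their distance is bounded by an absolute constant. By Lemma 1(d), the additional error is at most $Ck^{-7}$. The expected number of such slots is at most $I$. Summing over at most $H\le k^{18}$ slots gives
$$\mathbb E[\Theta(\tau)]\ge\mathbb E[\Theta(w)]-Ck^{-3}-CIk^{-7}.\tag{11}$$

*Step 3: The time limit.* Let $M=\lceil\sqrt H\rceil$. Let $\tau'$ be the minimum of $\tau$ and the first time $t\ge w$ with $b(t)\ge M$. Put
$$\varphi(b)=M^2-\big((M-b)^+\big)^2,$$
so that $0\le\varphi(b)\le2Mb$ for $b\ge0$.

Consider a slot $w\le t<\tau'$. If neither front $v$ nor front $w$ is stalled, the conditional mean increments of $b$ and $\varphi(b)$ are $0$ and $-2p(1-p)$. In every case, their increments are at most $1$ and $2M$, respectively. Since $b(w)\le s_{k+1}-s_k$, summing gives
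$$\mathbb E[b(\tau')]\le s_{k+1}-s_k+I,\qquad 2p(1-p)\,\mathbb E[\tau'-w]\le2M(s_{k+1}-s_k)+3MI.$$
If $\sigma>u+H$, then either $b(\tau')\ge M$ or $\tau'-w=H-s_{k+1}\ge H/2$. By Markov's inequality,
$$\mathbb P[\sigma>u+H]\le C\,\frac{s_{k+1}-s_k+I}{\sqrt H}.\tag{12}$$

Finally, $s_{k+1}-s_k\le Ck^7$ and $H^{-1/2}\le k^{-9}+N^{-1/2}\le2k^{-8}$. Combining (9)–(12) proves the lemma. ∎

*Proof of Lemma 5.* For $0\le d\le\sqrt N$ and $s\le N$,
$$\frac1T\sum_{u=0}^{T-1}I_{u+d}(s)\le\bar I(s)+\frac{dN}T\le\bar I(s)+1.$$
For $j\ge2$, summing over admissible $k\ge j$ gives
$$\sum_k\frac{s_{k+1}-s_k}{\sqrt N}\le1,\qquad\sum_k\ln\frac{s_{k+1}}{s_k}\ge\frac12\ln N-8\ln j-8\ln2 .$$
The second bound also holds when the sum is empty, since then $(2j)^8>\sqrt N$. Insert Lemma 7 into Lemma 6 and average over $u$. For every $j\ge2$, we obtain
$$\bar I(N)\ge\bar I(j^8)+\frac{\kappa K}p\Big(\frac12\ln N-8\ln j\Big)-C-C\sum_{k\ge j}\frac{\bar I(k^{18})}{k^7}.\tag{13}$$

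Let $i\ge0$ be the largest integer with $\bar I(i^{18})\ge i$. It exists because $i=0$ qualifies and $\bar I\le N$. Choose $j=(i+2)^3$. Then $\bar I(j^8)\ge\bar I(i^{18})\ge i$. Also $\bar I(k^{18})<k$ for all $k\ge j$, so the last sum in (13) is at most $\sum_k k^{-6}$. Hence
$$\bar I(N)\ge\frac{\kappa K}{2p}\ln N+\Big(i-\frac{24\kappa K}p\ln(i+2)\Big)-C.$$
The term in parentheses is at least $-C$, uniformly in $i\ge0$. ∎

*Proof of Theorem 2.* Let $S_u$ be the number of slots that front $u$ needs to reach node $N$, which may be infinite. Fix an integer $B\ge N$, and put $m_u=\mathbb E[\min\{S_u,B\}]$.

In each of its first $\min\{S_u,B\}$ slots, the front is either stalled or has an active link. The expected number of slots of the second kind is $\mathbb E[X_u(u+B)]/p$. By Markov's inequality,
$$\mathbb E[X_u(u+B)]\ge N\,\mathbb P[S_u\le B]\ge N(1-m_u/B).$$
Therefore
$$\Big(1+\frac N{pB}\Big)m_u\ge\frac Np+I_u(N).$$

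Since $U_N\le V_N$, identity (1) gives
$$\sum_{t=0}^{T+B-1}\mathbb E[\Delta_N(t)]\ge\sum_{u=0}^{T-1}m_u .$$
Divide by $T+B$, apply Lemma 5, and let $T\to\infty$. This yields
$$\Big(1+\frac N{pB}\Big)\underline A_N(\pi)\ge\frac Np+\frac{\kappa K}{2p}\ln N-C.$$
Letting $B\to\infty$ proves the theorem. ∎
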